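# Proof of Bose-Einstein Condensation and of a Kosterlitz-Thouless Phase in the Mott Insulator-like Ground State of Flat-Band Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsura, Kawashima, Morita, Tanaka, and Tasaki found a flat-band Bose-Hubbard model whose unique ground state is a product of local creation operators. They conjectured that this Mott insulator-like state can exhibit Bose-Einstein condensation (BEC) in dimensions $d\ge3$ and quasi BEC in two dimensions. We prove both statements. For $d\ge3$ we obtain BEC in an explicit parameter range for every bond multiplicity $p\ge1$, and this range is exact up to a vanishing additive error as $p\to\infty$. For $d=2$ and large $p$ we obtain power-law upper and lower bounds on the correlation, in a range that approaches the mean-field threshold. We also prove that the Hamiltonian has a volume-independent energy gap on the other side of that threshold.

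## I. Introduction

There are few models of interacting bosons in which a transition from a Mott insulator to a condensate can be proved. A well-known example is the half-filled hard-core gas in a staggered potential [1].

A very different candidate was constructed by Katsura, Kawashima, Morita, Tanaka, and Tasaki [2]. Their ground state is explicit, and is related to the states of Kimchi *et al.* [3]. It depends on the dimension $d$, the number $p$ of bonds between neighboring sites, and a parameter $\zeta>0$. They proved that its correlations decay exponentially for $\zeta^2>4pd-5$. For small $\zeta$ they conjectured off-diagonal long-range order (ODLRO) in $d\ge3$ and quasi ODLRO in $d=2$. Their evidence was a mean-field argument, a recursion on a tree, and a Monte Carlo simulation for $d=p=2$. They also conjectured that the disordered phase has a charge gap. To our knowledge none of these conjectures has been proved since.

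Here we establish the following.

- For $\zeta^2>4pd$ the Hamiltonian has a uniform gap, for all values of the hopping and the interaction (Theorem 1).
- For $d\ge3$ and every $p$ there is ODLRO in an explicit range of $\zeta$, which contains $\zeta^2\le4pd-17$ (Theorem 2). As $p\to\infty$ the transition occurs at $\zeta^2=4pd-8w_d+o(1)$, where $w_d$ is a lattice integral (Theorem 3).
- For $d=2$, $\zeta^2\le(8-\delta)p$, and large $p$, there is quasi ODLRO (Theorem 4).

The ground state corresponds to a classical complex field with the bond weight $(\zeta^2+|\phi_x+\phi_y|^2)^p$. This weight is not reflection positive through bonds. The usual infrared bound [4], including its versions for dimers and permutations [5], is therefore unavailable. We use instead mirrors that contain sites, in both axial and diagonal directions, together with an exact symmetry of the weight. Such mirrors, and tori adapted to them, were used by Qiu to study rotational invariance [6].

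In two dimensions, the Kosterlitz-Thouless (KT) phase was first established by Fröhlich and Spencer [7], and later through height functions [8]. Recent work covers further interactions [9]. These results do not cover our weight, which involves a fluctuating amplitude and does not satisfy the hypothesis of Ginibre's inequality. Our starting point is the pair of embedded Ising models [10] used by Patrascioiu and Seiler and by Aizenman for spins with a hard constraint on their gradients [11]. The new step is a replacement argument for crossing probabilities, which requires no such constraint.

## II. The model and the energy gap

Let $\mathcal E$ be the periodic $d$-dimensional hypercubic lattice with even side $L\ge4$. Each pair of neighbors, called an edge, is joined by $p$ bonds. Each bond carries a further site, and $\mathcal I$ denotes the set of these sites, which we identify with the bonds. We write $x\in u$ if $x$ is an end of $u$, and $\mathcal N(x)$ for the $2pd$ bonds at $x$. With boson operators $\hat a_r$ and $\hat n_r=\hat a_r^\dagger\hat a_r$, the Hamiltonian of [2] is

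$$
\hat H=t\sum_{x\in\mathcal E}\hat d_x^\dagger\hat d_x+\frac U2\sum_{u\in\mathcal I}\hat n_u(\hat n_u-1),\qquad \hat d_x=\zeta\hat a_x+\sum_{u\in\mathcal N(x)}\hat a_u, \tag{1}
$$

where $t,U,\zeta>0$. It is shown in [2] that zero-energy states exist precisely for particle numbers $N\le|\mathcal I|$. For $N=|\mathcal I|$ the only one is

$$
|\Phi_{\rm GS}\rangle=\prod_{u\in\mathcal I}\Bigl(\zeta\hat a_u^\dagger-\sum_{x\in u}\hat a_x^\dagger\Bigr)|\Phi_{\rm vac}\rangle . \tag{2}
$$

Its normalized expectation is denoted by $\langle\cdot\rangle_{\rm GS}$.

*Theorem 1.*— Let $\zeta^2>4pd$ and $1<\lambda<\zeta^2/(4pd)$. For all $L$ and $N$, every nonzero eigenvalue of $\hat H$ is at least

$$
\gamma=\min\Bigl\{t(\zeta^2-4pd\lambda),\ U\frac{\lambda-1}{\lambda+1}\Bigr\}.
$$

The proof compares $\hat H^2$ with $\hat H$, in the spirit of Bakry and Émery and of Knabe [12].

*Proof of Theorem 1.*— Write $\hat H=\sum_iD_i^\dagger D_i$ with $D_x=\sqrt t\,\hat d_x$ and $D_u=\sqrt{U/2}\,\hat a_u^2$. Since the $D_i$ commute,

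$$
\hat H^2=\sum_{i,j}D_i^\dagger[D_i,D_j^\dagger]D_j+\sum_{i,j}(D_iD_j)^\dagger D_iD_j .
$$

The last sum is nonnegative. For a state $\Psi$ put $\xi_i=D_i\Psi$ and $\eta_u=\sum_{x\in u}\xi_x$. Evaluating the commutators gives

$$
\langle\Psi,\hat H^2\Psi\rangle\ge t\zeta^2\sum_x\|\xi_x\|^2+\sum_u\Bigl\{t\|\eta_u\|^2+2\sqrt{2tU}\,{\rm Re}\langle\eta_u,\hat a_u^\dagger\xi_u\rangle+U\langle\xi_u,(2\hat n_u+1)\xi_u\rangle\Bigr\}.
$$

The middle term in braces is at least

$$
-(1+\lambda)t\|\eta_u\|^2-\frac{2U}{1+\lambda}\langle\xi_u,(\hat n_u+1)\xi_u\rangle .
$$

Moreover $\sum_u\|\eta_u\|^2\le4pd\sum_x\|\xi_x\|^2$. Hence $\langle\Psi,\hat H^2\Psi\rangle\ge\gamma\sum_i\|\xi_i\|^2=\gamma\langle\Psi,\hat H\Psi\rangle$. ∎

## III. Ground state correlations

Represent $\hat a_r^\dagger$ by multiplication by a complex variable $\phi_r$ and $\hat a_r$ by $\partial/\partial\phi_r$, with the standard Gaussian inner product. Put

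$$
\ell_u=\sum_{x\in u}\phi_x,\qquad W_u=\zeta^2+|\ell_u|^2 .
$$

The state (2) becomes $\prod_u(\zeta\phi_u-\ell_u)$. Integrating out the $\phi_u$ leaves the probability measure

$$
\langle F\rangle=\frac1Z\int F\prod_{u\in\mathcal I}W_u\prod_{x\in\mathcal E}e^{-|\phi_x|^2}\frac{d^2\phi_x}{\pi}. \tag{3}
$$

For $B\subset\mathcal I$ define $[F]_B=\langle F\prod_{u\in B}\zeta^2/W_u\rangle$. Thus $[F]_B/[1]_B$ is the expectation in the model with the bonds of $B$ removed. For $x,y\in\mathcal E$ and distinct $u,v\in\mathcal I$,

$$
G_L(x-y):=\langle\phi_x\bar\phi_y\rangle=\delta_{xy}+\langle\hat a_x^\dagger\hat a_y\rangle_{\rm GS},\qquad \langle\hat a_v^\dagger\hat a_u\rangle_{\rm GS}=\zeta^{-2}[\bar\ell_u\ell_v]_{\{u,v\}}. \tag{4}
$$

We shall use two identities. The first holds for $u\notin B$, and the second is integration by parts:

$$
[F]_B=[F]_{B\cup u}+\zeta^{-2}[F|\ell_u|^2]_{B\cup u}, \tag{5}
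$$

$$
[\bar\phi_xF]_B=[\partial F/\partial\phi_x]_B+\zeta^{-2}\sum_{u\in\mathcal N(x)\setminus B}[\bar\ell_uF]_{B\cup u}. \tag{6}
$$

The Gaussian integral of $\phi^n\bar\phi^m$ is $n!\,\delta_{nm}$. So if $F$ is a polynomial with nonnegative coefficients, $[F]_B$ is nonnegative, and by (5) it decreases with $B$. Inserting $|\phi_z|^2$ multiplies the integral of a monomial of degree $n$ in $\phi_z$ by $n+1$. This gives

$$
[|\phi_z|^2]_B\le(2pd+1)[1]_B,\qquad \langle|\phi_z|^2\phi_x\bar\phi_y\rangle\le(2pd+2)G_L(x-y). \tag{7}
$$

In particular $0\le G_L\le2pd+1$. By a *thermodynamic limit* $G$ we mean any pointwise limit of $G_L$ along a subsequence. Constants $c,C>0$ may depend on $d,p,\zeta$, but not on $L$ or on the subsequence.

*Lemma 1.*— Let $f_1,f_2,g_1,g_2$ be linear forms in $\phi$ with nonnegative coefficients. In the model (3), with any set of bonds removed,

$$
\bigl|\langle f_1\bar g_1f_2\bar g_2\rangle-\langle f_1\bar g_1\rangle\langle f_2\bar g_2\rangle\bigr|\le\langle f_1\bar g_2\rangle\langle f_2\bar g_1\rangle. \tag{8}
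$$

If every path from $x$ to $y$ meets $\mathcal S\subset\mathcal E$, then

$$
G_L(x-y)\le\sum_{z\in\mathcal S}G_L(x-z)G_L(z-y). \tag{9}
$$

The proof, given in Appendix A, uses the switching principle for dimers [13]. Inequality (9) is of Simon's type [14], and a version for dimers appears in [15]. The lemma has three consequences.

First, for such a form $f$ and $u\notin B$, (5) and (8) give

$$
[f\bar\ell_u]_B\le\Bigl(1+\frac{2}{\zeta^2}\frac{[|\ell_u|^2]_{B\cup u}}{[1]_{B\cup u}}\Bigr)[f\bar\ell_u]_{B\cup u}. \tag{10}
$$

The prefactor is bounded by (7). Applying (10) to $u$, and its complex conjugate to $v$, we get for $u\ne v$

$$
c\sum_{x\in u,\,y\in v}G_L(x-y)\le\langle\hat a_v^\dagger\hat a_u\rangle_{\rm GS}\le\zeta^{-2}\sum_{x\in u,\,y\in v}G_L(x-y). \tag{11}
$$

It therefore suffices to study $G$.

Second, (8) with $g_1=f_2=\phi_z$, together with (7), gives

$$
G(x)G(y)\le(4pd+3)\,G(x+y). \tag{12}
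$$

Third, suppose that $\sum_{z\in\mathcal S}G(z)<1$ for a finite set $\mathcal S$ that separates $0$ from infinity. Iterating (9) shows that $G$ decays exponentially. Hence

$$
\text{either }G\text{ decays exponentially, or }\sum_{z\in\mathcal S}G(z)\ge1\text{ for every such }\mathcal S. \tag{13}
$$

## IV. Bose-Einstein condensation in three or higher dimensions

For $d\ge3$ define

$$
J(k)=\frac1d\sum_{j=1}^d\cos k_j,\qquad w_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{1+J(k)}{1-J(k)} .
$$

Watson's integral [16] gives $w_3=2.0327\ldots$, and $w_d$ decreases with $d$ by Jensen's inequality.

*Theorem 2.*— Let $d\ge3$, $p\ge1$, and

$$
\zeta^2<4pd\,\frac{pd-w_d}{pd+w_d}. \tag{14}
$$

Then $\liminf_{L\to\infty}\langle\hat a_v^\dagger\hat a_u\rangle_{\rm GS}\ge c$ for all distinct $u,v$. In every thermodynamic limit,

$$
\lim_{|x|\to\infty}G(x)\ge pd\,\frac{4pd-\zeta^2}{4pd+\zeta^2}-w_d>0. \tag{15}
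$$

The range (14) is never empty, and its upper end exceeds $4pd-8w_d$. For the simplest model, $d=3$ and $p=1$, it contains $\zeta^2\le2.3$.

The main ingredient is an infrared bound, proved in Appendix B. Since $G$ is positive definite, it is the Fourier transform of a positive measure $\hat G$ on $[-\pi,\pi]^d$.

*Lemma 2.*— For all $p$ and $\zeta$, and in every thermodynamic limit,

$$
\hat G(dk)\le\frac{2}{1-J(k)}\frac{d^dk}{(2\pi)^d}\qquad\text{on }k\ne0 .
$$

*Proof of Theorem 2.*— Define

$$
\Sigma=\sum_x\phi_x,\qquad\chi_L=\sum_xG_L(x),\qquad X=\frac{[|\ell_u|^2]_u}{[1]_u},\qquad T=[\Sigma\bar\ell_u]_u .
$$

By symmetry $X$ and $T$ do not depend on $u$. We apply (6) with $F=\Sigma$, and with $F=\phi_x$ followed by an average over $x$. Since $[1]_u=\zeta^2/(\zeta^2+X)$ by (5), the results are

$$
\chi_L=1+\frac{2pd}{\zeta^2}T,\qquad G_L(0)=1+\frac{pd\,X}{\zeta^2+X}. \tag{16}
$$

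By (10) we have $2\chi_L=\langle\Sigma\bar\ell_u\rangle\le(1+2X/\zeta^2)T$. The first identity in (16) then gives $\chi_L>4pd\,\chi_L/(\zeta^2+2X)$, that is, $X>(4pd-\zeta^2)/2$. The second identity now gives

$$
G_L(0)\ge1+pd\,\frac{4pd-\zeta^2}{4pd+\zeta^2}.
$$

By Lemma 2 the measure $\hat G$ is absolutely continuous away from $k=0$, with mass at most $1+w_d$ there. The Riemann-Lebesgue lemma shows that $G(x)$ converges to $m=\hat G(\{0\})\ge G(0)-1-w_d$. This proves (15), whose positivity is equivalent to (14).

Finally, (12) gives $G(x)\ge G(y)G(x-y)/(4pd+3)$. Letting $|y|\to\infty$, we get $G(x)\ge m^2/(4pd+3)$ for every $x$. The first claim follows from (11). ∎

The constant $8w_d$ cannot be improved.

*Theorem 3.*— Fix $d\ge3$ and $\delta>0$. If $p$ is sufficiently large and $\zeta^2\ge4pd-8w_d+\delta$, then every thermodynamic limit $G$ decays exponentially.

The proof is given in Appendix C. Together, Theorems 2 and 3 locate the transition at

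$$
\zeta^2=4pd-8w_d+o(1)\qquad(p\to\infty).
$$

For $d=3$ this is $12p-16.26\ldots+o(1)$.

## V. Kosterlitz-Thouless phase in two dimensions

*Theorem 4.*— Let $d=2$ and $u\ne v$. For all $p$ and $\zeta$,

$$
\limsup_{L\to\infty}\langle\hat a_v^\dagger\hat a_u\rangle_{\rm GS}\le C(1+|u-v|)^{-1/(2\pi p)}. \tag{17}
$$

For each $\delta\in(0,8)$ there is $p_0$ such that, for $p\ge p_0$ and $\zeta^2\le(8-\delta)p$,

$$
\liminf_{L\to\infty}\langle\hat a_v^\dagger\hat a_u\rangle_{\rm GS}\ge c(1+|u-v|)^{-2}. \tag{18}
$$

In (18) the exponent $-2$ can be replaced by $-1$ when $u-v$ is parallel to an axis. In the same range $\chi_L\to\infty$.

The decay is exponential for $\zeta^2>8p-5$ [2], so the range of (18) is asymptotically optimal.

*Proof of the upper bound.*— We use the complex rotation of McBryan and Spencer [17]. For real $\theta_z$, the substitution $\phi_z\to e^{\theta_z}\phi_z$, $\bar\phi_z\to e^{-\theta_z}\bar\phi_z$ preserves the Gaussian integral of every polynomial. For a bond with ends $y,z$, put $b=(\theta_y-\theta_z)/2$. The substitution turns $W_u$ into

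$$
\zeta^2+(e^b\phi_y+e^{-b}\phi_z)\overline{(e^{-b}\phi_y+e^b\phi_z)} .
$$

By the arithmetic-geometric mean inequality, its modulus is at most

$$
\zeta^2+\cosh(2b)\,(|\phi_y|^2+|\phi_z|^2)+\phi_y\bar\phi_z+\bar\phi_y\phi_z .
$$

This polynomial is bounded coefficient by coefficient by $\cosh(2b)W_u$. Using also $2|\phi_x\phi_0|\le|\phi_x|^2+|\phi_0|^2$, we obtain

$$
G_L(x)\le G_L(0)\exp\Bigl(\theta_x-\theta_0+\frac p2\sum_{\text{edges }\{y,z\}}(\theta_y-\theta_z)^2\Bigr).
$$

Let $L\to\infty$ and optimize over finitely supported $\theta$. The exponent becomes $-\mathcal R(x)/(2p)$, where $\mathcal R(x)=\pi^{-1}\log|x|+O(1)$ is the effective resistance of $\mathbb Z^2$ [18]. Now (11) gives (17). ∎

For the lower bound, write $\phi_x=\sigma_xr_x+i\tau_xs_x$ with $\sigma_x,\tau_x=\pm1$ and $\psi_x=(r_x,s_x)\in[0,\infty)^2$. Define

$$
q_x=\tanh(r_x/5)\,\mathbf 1\{|\psi_x|^2\le8p\},\qquad q_x'=\tanh(s_x/5)\,\mathbf 1\{|\psi_x|^2\le8p\}.
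$$

A *brick* is a rectangle $Q$ of $2R\times R$ sites. We set $g_Q=\prod_{x\in Q}q_x^5$ and $g_Q'=\prod_{x\in Q}q_x'^{\,5}$.

*Lemma 3.*— For each $\delta\in(0,8)$ there are $R$ and $p_0$ with the following property. If $p\ge p_0$, $\zeta^2\le(8-\delta)p$, and $L>2R+2$, then for every value of the conditioning,

$$
\bigl\langle\,g_Q+g_Q'\bigm|(\psi_y)_{y\notin Q}\bigr\rangle\ge1. \tag{19}
$$

The proof is given in Appendix D. It shows that the larger of $g_Q$ and $g_Q'$ falls short of one by at most $e^{-c\sqrt p}$ on average, while the average of the smaller is at least a power of $1/p$.

*Proof of the lower bound.*— The proof has three steps.

**(i) Connections bound correlations.** Given $\psi$ and $\tau$, the signs $\sigma$ form a ferromagnetic Ising model with couplings

$$
K_{xy}=p\,{\rm artanh}\frac{2r_xr_y}{\zeta^2+|\psi_x|^2+|\psi_y|^2+2s_xs_y\tau_x\tau_y}.
$$

If $q_xq_y>0$, the denominator is at most $40p$, so $K_{xy}\ge r_xr_y/20$. For $a,b\ge0$ we have $\tanh a\tanh b\le\tanh(ab)$, by monotonicity if $a\ge1$ and by concavity if $a\le1$. Thus $\tanh K_{xy}\ge q_xq_y$ on every edge.

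An Ising correlation is at least the connection probability in independent bond percolation with parameters $\tanh K_{xy}$. This follows from the random-cluster representation and its comparison inequality [19].

Given $\psi$, toss five independent coins at each site $x$, each succeeding with probability $q_x$. Assign one coin to each incident edge, and open an edge when both of its coins succeed. The fifth coin accounts for the inequality $r_x\ge q_x$.

Call a brick open when all its coins succeed, which has conditional probability $g_Q$. Let $\mathbb P$ be the joint law of the field and the coins. For sites $x\in Q$ and $y\in Q'$ in different bricks of a tiling,

$$
\tfrac12G_L(x-y)=\langle r_xr_y\sigma_x\sigma_y\rangle\ge\mathbb P(Q\text{ and }Q'\text{ are joined by a chain of adjacent open bricks}). \tag{20}
$$

**(ii) Long chains occur.** For $n\ge2$ and large $L$, consider the bricks

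$$
Q_{ij}=(2Ri+Rj,\ Rj)+[0,2R)\times[0,R),\qquad0\le i,j<n .
$$

Their adjacency graph is the $n\times n$ Hex board. Let $\mathcal H$ be the event that open bricks join the sides $i=0$ and $i=n-1$. Define $\mathcal V$ in the same way with $j$.

Let $\Pi$ be the probability of $\mathcal H$ for independent bricks, as a function of their opening probabilities. It is affine and nondecreasing in each argument, and $\mathbb P(\mathcal H)=\langle\Pi((g_Q)_Q)\rangle$.

Replace the arguments $g_Q$ by $1-g_Q'$, one brick at a time. The replacement at $Q$ changes the expectation by

$$
-\langle\partial_Q\Pi\,(g_Q+g_Q'-1)\rangle .
$$

The factor $\partial_Q\Pi$ is nonnegative and depends only on $\psi$ outside $Q$. By (19) the change is nonpositive.

The map $\phi\to i\bar\phi$ preserves (3) and exchanges $g$ with $g'$. Therefore

$$
\mathbb P(\mathcal H)\ge\langle\Pi((1-g_Q')_Q)\rangle=\langle\Pi((1-g_Q)_Q)\rangle=1-\mathbb P(\mathcal V).
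$$

The last equality is the Hex theorem [20]: closed bricks join the two $i$-sides if and only if open bricks do not join the two $j$-sides.

There are $2n^2$ pairs of bricks on opposite sides. By the union bound and (20), $G_L(z)\ge n^{-2}$ for some $z$ with $R(n-1)\le\|z\|_\infty\le3Rn$. This passes to every thermodynamic limit and holds for every $n$. So $G$ does not decay exponentially.

**(iii) Pointwise bounds.** By (13), $G(e_1)\ge1/4$ and

$$
\sum_{\|z\|_\infty=n}G(z)\ge1\qquad(n\ge1). \tag{21}
$$

For even $n$, condition on the sites fixed by the reflection $x_1\to n-x_1$ of the torus. The two halves are then independent, and the Schwarz inequality gives $G(n,z_2)\le G(n,0)$. The sum (21) has $8n$ terms, so $G(ne_1)\ge1/(8n)$ for even $n$.

By (12), $G(ne_1)\ge c/n$ for all $n\ge1$, and then $G(x)\ge c(1+|x|)^{-2}$ for all $x$. The claimed lower bounds follow from (11). Since (21) holds in every limit, $\chi_L\to\infty$. ∎

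## VI. The charge gap

Let $E_N$ be the ground state energy with $N$ particles. The charge gap at $N=|\mathcal I|$ is $\Delta=E_{N+1}+E_{N-1}-2E_N=E_{N+1}$.

*Corollary.*— If $\zeta^2>4pd$, then $\Delta\ge\gamma$ for all $L$. Under the conditions of Theorem 2, or those of (18), $\Delta\to0$ as $L\to\infty$.

*Proof.*— Since $E_{N+1}>0$, the first claim follows from Theorem 1.

For the second we use a trial state, as in the theorem of Tasaki and Watanabe [21]. The state $\Psi=\sum_x\hat a_x^\dagger\Phi_{\rm GS}$ satisfies

$$
\hat d_x\Psi=\zeta\Phi_{\rm GS},\qquad\hat a_u^2\Psi=0,\qquad\|\Psi\|^2=|\mathcal E|\,\chi_L\|\Phi_{\rm GS}\|^2 .
$$

Hence $\Delta\le t\zeta^2/\chi_L$, and $\chi_L\to\infty$ in both cases. ∎

## VII. Discussion

We have shown that the state (2) realizes a gapped insulator, a condensate in $d\ge3$, and a quasi condensate in $d=2$. The three phases conjectured in [2] therefore all exist. The static structure factor $S$ of [2] diverges in the last two, because $\hat d_x\Phi_{\rm GS}=0$ implies $\chi_L=1+4pd\,S/(2+\zeta^2)$.

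Several questions remain open.

- Our $p_0$ in two dimensions is large, so Theorem 4 does not reach the simulated case $p=2$. We also do not obtain the critical exponent $1/4$ or the jump of the helicity modulus.
- In Theorem 2 the limit $L\to\infty$ is taken before the distance grows. We do not prove that $S$ is of order $L^d$.
- A window of $\zeta^2$ separates the proved gapped and gapless regions. Its width is less than $17$ for $d\ge3$ and is $o(p)$ for $d=2$. We have not shown that it contains only one transition.

## Appendix A: Proof of Lemma 1

By Wick's theorem, $Z\langle f_1\cdots f_k\bar g_1\cdots\bar g_k\rangle$ is the total weight of the perfect matchings of the following bipartite multigraph.

The left vertices are the bonds, carrying the forms $\ell_u$, and the forms $f_i$. The right vertices are a second copy of the bonds and the forms $g_j$. We call the $f_i$ and $g_j$ *sources*. A left form $\sum_zf^z\phi_z$ and a right form $\sum_zg^z\phi_z$ are joined, whenever $f^zg^z>0$, by a line with label $z$ and weight $f^zg^z$. The two copies of a bond are also joined by an unlabeled line of weight $\zeta^2$.

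A product of two expectations is thus a sum over pairs $(M_1,M_2)$ of matchings. Their superposition consists of alternating cycles and of alternating paths between sources. A path from a left source ends at a right source of the same matching, or at a left source of the other one.

*Switching* a path means exchanging $M_1$ and $M_2$ along it. This is a weight-preserving involution, and it transfers each of the two end sources to the other matching.

Suppose first that $M_1$ has all four sources and $M_2$ has none. The path from $f_2$ ends at $g_2$ or at $g_1$. Switching it gives

$$
\langle f_1\bar g_1f_2\bar g_2\rangle\le\langle f_1\bar g_1\rangle\langle f_2\bar g_2\rangle+\langle f_1\bar g_2\rangle\langle f_2\bar g_1\rangle .
$$

Suppose next that $M_1$ has $f_1,g_1$ and $M_2$ has $f_2,g_2$. The path from $f_2$ ends at $g_2$ or at $f_1$. Switching it gives

$$
\langle f_1\bar g_1\rangle\langle f_2\bar g_2\rangle\le\langle f_1\bar g_1f_2\bar g_2\rangle+\langle f_1\bar g_2\rangle\langle f_2\bar g_1\rangle .
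$$

This proves (8).

For (9), let $M_1$ have the left source $\phi_x$ and the right source $\phi_y$, and let $M_2$ have none. Consecutive labels on the path between the sources are equal or neighboring sites, so some label lies in $\mathcal S$. Take the first such line, with label $z$. Cut it into two lines ending at a new left source $\phi_z$ and a new right source $\phi_z$, which preserves the weight. Then switch the piece of the path that ends at $\phi_y$.

Whichever matching contained the cut line, the result contributes to $\langle\phi_x\bar\phi_z\rangle\langle\phi_z\bar\phi_y\rangle$. The map is injective, since we can switch back and rejoin the line. ∎

## Appendix B: The infrared bound

For an edge $e=\{x,y\}$ with $x$ on the even sublattice, put $\nabla_e={\rm Re}(\phi_x-\phi_y)$ and $W_e=\zeta^2+|\phi_x+\phi_y|^2$. For a real function $f$ on the edges of a bipartite torus $\mathbb T$, define

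$$
Z_{\mathbb T}(f)=\int\prod_eW_e^p\,e^{f_e\nabla_e-d f_e^2}\prod_xe^{-|\phi_x|^2}\frac{d^2\phi_x}{\pi},
$$

where $d$ in the exponent is the dimension. If $f$ is constant, shift $\phi_x$ by $f d$ on even sites and by $-fd$ on odd sites. Every $W_e$ is unchanged, and completing the square gives

$$
Z_{\mathbb T}(f)=Z_{\mathbb T}(0)\qquad(f\text{ constant}). \tag{B1}
$$

**Chessboard estimate.** Suppose that the sites fixed by a reflection separate $\mathbb T$ into two halves. Conditioning on these sites and using the Schwarz inequality gives $Z_{\mathbb T}(f)^2\le Z_{\mathbb T}(f^+)Z_{\mathbb T}(f^-)$. Here $f^\pm$ is the symmetric extension of $f$ from one closed half.

Suppose further that mutually orthogonal families of such mirrors cut $\mathbb T$ into closed cells $C$. Let $\kappa_C$ be the map that folds $\mathbb T$ onto $C$ along the mirrors. The chessboard estimate [22] states that

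$$
\log Z_{\mathbb T}(f)\le\text{average over }C\text{ of }\log Z_{\mathbb T}(f\circ\kappa_C). \tag{B2}
$$

In applying it, an edge lying in $n$ cells contributes the $n$th root of $e^{f_e\nabla_e-df_e^2}$ to each of them.

We use (B2) on two kinds of tori, with $L$ even:

- The cubic torus, with mirrors $x_i\in\mathbb Z$. The cells are unit cubes, and folding is reduction modulo 2.
- For $i\ne j$, the torus with periods $L(e_i+e_j)$, $L(e_i-e_j)$, and $Le_k$ for $k\ne i,j$, with mirrors $x_i\pm x_j\in\mathbb Z$. A cell consists of one edge of the $(i,j)$ plane times all remaining coordinates. Folding sends $(x_i,x_j)$ to the end of this edge that has the same parity.

**The pressure.** Let $g$ be a function on the edges of the cube $\{0,1\}^d$, extended to the lattice by reduction modulo 2. We claim that

$$
P(g)=\lim_{L\to\infty}|\mathbb T|^{-1}\log Z_{\mathbb T}(g)
$$

exists and is the same for both kinds of tori.

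The $g$-dependent factors amount to a periodic field $\sum_xh_x{\rm Re}\,\phi_x$ and a constant per site. With any set of factors $W_e^p$ deleted, the conditional density of $\phi_x$ is $e^{-|\phi_x|^2+h_x{\rm Re}\,\phi_x}$ times a nonnegative polynomial of degree at most $4pd$. All norms on the space of polynomials of this degree are equivalent, so each moment of $\phi_x$ is uniformly bounded. Since also $W_e\ge\zeta^2$, deleting one more factor changes $\log Z_{\mathbb T}$ by a bounded amount.

Now cut either torus into cubes of even side $K$ and $o(|\mathbb T|)$ isolated sites. Then $|\mathbb T|^{-1}\log Z_{\mathbb T}(g)$ agrees with the corresponding quantity for one cube up to $O(1/K)+o(1)$. This proves the claim.

**Collapse to a constant.** A *fold* of $\{0,1\}^d$ is specified by $i\ne j$ and a side of the square in the coordinates $i,j$. It sends $(x_i,x_j)$ to the end of that side with the same parity, and leaves the other coordinates unchanged. On the second kind of torus, (B2) gives

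$$
P(g)\le\tfrac14\sum_\kappa P(g\circ\kappa), \tag{B3}
$$

where the sum runs over the four folds for the pair $i,j$.

Consider the finite set consisting of $g$ and its compositions with all sequences of folds, and let $g^*$ maximize $P$ on this set. By (B3), $g^*\circ\kappa$ is also a maximizer for every fold $\kappa$. Hence so is $g^*$ composed with any sequence of folds.

The composition of the folds $(x_1,x_j)\mapsto(x_1+x_j\bmod2,\,0)$ for $j=2,\dots,d$ maps the whole cube onto one edge. So some maximizer is constant, and (B1) gives

$$
P(g)\le P(0)\quad\text{for all }g. \tag{B4}
$$

**Conclusion.** Let $f$ be finitely supported, and apply (B2) on the cubic torus:

$$
\log\frac{Z_{\mathbb T}(f)}{Z_{\mathbb T}(0)}\le\sum_CL^{-d}\log\frac{Z_{\mathbb T}(f\circ\kappa_C)}{Z_{\mathbb T}(0)}.
$$

Only a fixed finite set of cubes contributes, and each term has a nonpositive limit by (B4). With $A=\sum_ef_e\nabla_e$, this says that $\limsup_L\langle e^A\rangle\le e^{d\|f\|^2}$.

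By symmetry $\langle e^A\rangle=\langle\cosh A\rangle\ge1+\langle A^2\rangle/2$. Scaling $f$ to zero gives $\limsup_L\langle A^2\rangle\le2d\|f\|^2$.

Finally take $f_e=h_x-h_y$ for a finitely supported real $h$, and put $\epsilon(k)=2d(1-J(k))$. Since $\langle{\rm Re}\,\phi_x\,{\rm Re}\,\phi_y\rangle=G_L(x-y)/2$, we obtain

$$
\int\epsilon^2|\hat h|^2\,\hat G(dk)\le4d\int\epsilon\,|\hat h|^2\frac{d^dk}{(2\pi)^d}.
$$

As $\hat G$ is even, this extends to complex $h$. The functions $|\hat h|^2$ are dense among nonnegative continuous periodic functions, so Lemma 2 follows. ∎

## Appendix C: Proof of Theorem 3

By (13) it suffices to bound $\chi_L$ uniformly in large $L$. Since $T\le2\chi_L$, the first identity in (16) does this when $\zeta^2>4pd$. We may therefore assume that $\delta\le8w_d$ and $4pd-8w_d+\delta\le\zeta^2\le4pd$. All error terms below are uniform in $L$.

Put $Y=\langle|\ell_u|^2\rangle$. Jensen's inequality in the model without $u$ gives $X\le Y$, and (16) gives

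$$
X\le Y\le4G_L(0)=4+\frac{4pd\,X}{\zeta^2+X}.
$$

Thus $X^2\le4\zeta^2+(4+8w_d)X$. It follows that $X$ and $Y$ are $O(\sqrt p)$.

Adding the bonds of a set $B$ one at a time in (5), and then using (8) and the Schwarz inequality, we find

$$
0\le2\chi_L-[\bar\Sigma\ell_u]_B\le\zeta^{-2}\sum_{v\in B}\langle\bar\Sigma\ell_u|\ell_v|^2\rangle\le\frac{4|B|Y}{\zeta^2}\chi_L. \tag{C1}
$$

Let $\Gamma_{vv'}$ be the number of common ends of the bonds $v$ and $v'$. We iterate (6) with $F=\bar\Sigma\ell_u^2$, as in the random-walk expansion of [23], and drop the nonnegative remainder. For every fixed $K$ this gives

$$
[\bar\Sigma\ell_u|\ell_u|^2]_u\ge2\sum_{n=0}^K\zeta^{-2n}\sum_{v_1,\dots,v_n}\Gamma_{uv_1}\Gamma_{v_1v_2}\cdots\Gamma_{v_nu}\,[\bar\Sigma\ell_u]_{\{u,v_1,\dots,v_n\}}. \tag{C2}
$$

Here $u,v_1,\dots,v_n$ are distinct, and the product of $\Gamma$'s means $\Gamma_{uu}$ for $n=0$.

By (C1), each bracket on the right equals $2\chi_L(1-o(1))$ as $p\to\infty$. Dropping the condition of distinctness changes the sum of the products of $\Gamma$'s by $O(p^{n-1})$.

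The matrix $\Gamma$ is the Gram matrix of the columns of the site-bond incidence matrix. The Gram matrix of its rows has the Fourier symbol $2pd(1+J)$. Comparing traces, we get for $L>K+1$

$$
(\Gamma^{n+1})_{uu}=4(4pd)^n\int\frac{d^dk}{(2\pi)^d}\Bigl(\frac{1+J(k)}2\Bigr)^{n+1}.
$$

The integrals sum to $w_d$ over $n\ge0$, and $\zeta^2/(4pd)\to1$. Choosing first $K$ and then $p$ large, we conclude that (C2) is at least $(8w_d-\delta/2)\,2\chi_L\ge(8w_d-\delta/2)T$.

By (5), therefore, $2\chi_L\ge T\{1+(8w_d-\delta/2)/\zeta^2\}$. Inserting this in (16) gives

$$
\chi_L\le1+\frac{4pd}{4pd+\delta/2}\,\chi_L ,
$$

so that $\chi_L\le1+8pd/\delta$. ∎

## Appendix D: Proof of Lemma 3

Fix an integer $R\ge12/\delta$. In this appendix constants depend only on $\delta$, and $p$ is large.

**Removing the signs.** Fix $\psi$ outside $Q$, and let $\partial Q$ be the set of outside neighbors of $Q$. Let $\mu$ be the probability measure on $(\psi_x)_{x\in Q}\in[0,\infty)^{2|Q|}$ with density proportional to

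$$
F(\psi)=e^{-\sum_{x\in Q}|\psi_x|^2}\prod_{\text{edges }\{x,y\}\text{ meeting }Q}\bigl(\zeta^2+|\psi_x+\psi_y|^2\bigr)^p .
$$

The product of the weights of the edges not meeting $Q$ is a polynomial in the signs with nonnegative coefficients. This remains true after summing over the signs outside $Q\cup\partial Q$. The resulting function of the signs on $\partial Q$ is therefore largest when they are all $+1$. The weight of each edge meeting $Q$ is also largest when all signs are $+1$.

The conditional density in (19) is thus a sum of $M=4^{|Q\cup\partial Q|}$ nonnegative terms, the largest of which is a constant multiple of $F$. Consequently, conditional probabilities lie between $\mu/M$ and $M\mu$.

Each edge factor of $F$ increases with every coordinate. We shall also use the following observation. If $h$ is a fixed vector with nonnegative entries and $F(\psi+h)\ge e^{\lambda}F(\psi)$ on an event $A$, then

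$$
e^{\lambda}\mu(A)\le\mu(A+h)\le1. \tag{D1}
$$

**Fields are not large.** Replacing $\psi_x$ by $\sqrt2\,\psi_x$ multiplies the product of the edge factors by at most $2^{4p}$. A change of variables shows that the $\mu$-expectation of $e^{|\psi_x|^2/2}$ is at most $2^{4p+1}$. Hence

$$
\mu(|\psi_x|^2>7p)\le2(16e^{-7/2})^p\le2^{1-p}. \tag{D2}
$$

**Fields are not all small.** Suppose that all $r_x,s_x$ in $Q$ are at most $\varepsilon\sqrt p$, and add $b\sqrt p$ to every $r_x$. The brick has $(2-3/(2R))|Q|$ internal edges, so (D1) applies with

$$
\frac{\lambda}{p|Q|}=\Bigl(2-\frac3{2R}\Bigr)\log\Bigl(1+\frac{4b^2}{8-\delta+8\varepsilon^2}\Bigr)-b^2-2b\varepsilon .
$$

Since $8-6/R>8-\delta$, this is positive if we choose first $b$ and then $\varepsilon\in(0,1)$ small. The event therefore has probability at most $e^{-cp}$.

**A large component spreads.** Let $x,y\in Q$ be neighbors, and let $0<\eta\le1/100$. Consider the event

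$$
|\psi_x|^2,|\psi_y|^2\le7p,\qquad r_y\ge100\eta\sqrt p,\qquad r_x\le\eta\sqrt p .
$$

Add $\eta\sqrt p$ to $r_x$. The quantity $\zeta^2+|\psi_x+\psi_y|^2$ is at most $40p$ and increases by at least $200\eta^2p$. So (D1) applies with

$$
\lambda=p\{\log(1+5\eta^2)-3\eta^2\}\ge p\eta^2 .
$$

The same holds with $s$ in place of $r$.

Apply this to all ordered pairs of neighbors in $Q$, with $\eta=\varepsilon100^{-n}$ for $1\le n\le|Q|$, and combine it with the two preceding estimates. Put $\varepsilon_1=\varepsilon100^{-|Q|}$. Outside an event of probability $e^{-cp}$, all $|\psi_x|^2$ are at most $7p$, and either all $r_x\ge\varepsilon_1\sqrt p$ or all $s_x\ge\varepsilon_1\sqrt p$. Since $1-\tanh a\le2e^{-2a}$, we conclude that

$$
\bigl\langle\max(g_Q,g_Q')\bigm|(\psi_y)_{y\notin Q}\bigr\rangle\ge1-e^{-c\sqrt p}. \tag{D3}
$$

**Neither component is pinned to zero.** By (D2), the event $A$ that all $|\psi_x|^2\le7p$ has $\mu(A)\ge1/2$. Let $h$ add $p^{-1/2}$ to every coordinate. Then (D1) applies with $\lambda=-10|Q|$, so $\mu(A+h)\ge c$.

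On $A+h$ we have $|\psi_x|^2\le8p$ and $r_x,s_x\ge p^{-1/2}$ throughout $Q$. Hence

$$
\bigl\langle\min(g_Q,g_Q')\bigm|(\psi_y)_{y\notin Q}\bigr\rangle\ge c\,p^{-5|Q|/2}. \tag{D4}
$$

Adding (D3) and (D4) gives (19) for large $p$. ∎

## References

[1] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[2] H. Katsura, N. Kawashima, S. Morita, A. Tanaka, and H. Tasaki, *Mott insulator-like Bose-Einstein condensation in a tight-binding system of interacting bosons with a flat band*, arXiv:2102.10977.

[3] I. Kimchi, S. A. Parameswaran, A. M. Turner, F. Wang, and A. Vishwanath, Proc. Natl. Acad. Sci. USA **110**, 16378 (2013).

[4] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[5] L. Taggi, arXiv:1909.06558; A. Klippel, L. Taggi, and W. Wu, arXiv:2609.29671.

[6] Z. Qiu, arXiv:2611.35889 and arXiv:2612.26587.

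[7] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[8] D. van Engelenburg and M. Lis, Commun. Math. Phys. **399**, 85 (2023); M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.

[9] P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743; F. Plaga, arXiv:2608.04972.

[10] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989); L. Chayes, Commun. Math. Phys. **197**, 623 (1998).

[11] A. Patrascioiu and E. Seiler, J. Stat. Phys. **69**, 573 (1992); M. Aizenman, J. Stat. Phys. **77**, 351 (1994).

[12] D. Bakry and M. Émery, Lecture Notes in Math. **1123**, 177 (1985); S. Knabe, J. Stat. Phys. **52**, 627 (1988).

[13] M. Aizenman, M. Laínz Valcázar, and S. Warzel, arXiv:1609.02824.

[14] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[15] *Geometric correlation inequalities for the quantum XY and dimer models*, arXiv:2612.37706.

[16] G. N. Watson, Quart. J. Math. **10**, 266 (1939).

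[17] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977). For dimers and permutations, see L. Taggi and W. Wu, arXiv:2312.16911.

[18] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chap. 4.

[19] G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 1 and 3.

[20] D. Gale, Amer. Math. Monthly **86**, 818 (1979).

[21] H. Tasaki and H. Watanabe, Phys. Rev. B **104**, L180501 (2021).

[22] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, Lecture Notes in Math. **1970**, 1 (2009), Theorem 5.8.

[23] D. Brydges, J. Fröhlich, and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).
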